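# Gap Preserving Reductions to Pebble Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *pebbling price* of a directed acyclic graph (DAG) measures the memory needed to evaluate it. Computing the black or the reversible price is PSPACE-complete, but PSPACE-hardness of approximation has been known only for additive errors. For the black-white price, even exact hardness has been open on graphs of bounded indegree.

We prove two results for each of the three games, on $N$-vertex DAGs of indegree two. First, the price is PSPACE-hard to approximate within an additive $N^{1-\varepsilon}$ for every $\varepsilon>0$. This exponent is optimal, and it follows that black-white pebbling is PSPACE-complete for indegree two. Second, the price is PSPACE-hard to approximate within a *constant factor*, under deterministic quasi-polynomial-time reductions. Both proofs rest on a gap-preserving degree reduction that carries Ohsaka's expander clouds from constraint reconfiguration over to pebbling.

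## 1 Introduction

*Pebble games* model the memory used by a computation whose dependencies form a DAG. In the *black* game, a pebble may be placed on a vertex whose predecessors all carry pebbles, and the goal is to reach the sink with few pebbles in use at any time. The *black-white* game [CS76] adds nondeterministic guesses, and the *reversible* game [Ben89] restricts erasure. Each is a minmax reconfiguration problem: we transform one configuration into another by local moves while minimizing the largest intermediate configuration.

Gilbert, Lengauer, and Tarjan [GLT80] proved that the black price is PSPACE-complete for indegree two. Chan, Lauria, Nordström, and Vinyals [CLNV15] did the same for the reversible price, and showed that both prices are PSPACE-hard to approximate within any additive constant. Demaine and Liu [DL17] raised the additive error to $N^{1/3-\varepsilon}$ for the black price. Two questions have remained.

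1. *Is the black-white price PSPACE-hard for bounded indegree?* The reduction of Hertel and Pitassi [HP10] needs unbounded indegree, and [DL17] names this as a key open question.
2. *Is any of the three prices PSPACE-hard to approximate within a constant factor?* This asks for a PCP theorem for pebbling.

### 1.1 Our Results

Let $\mathsf P$ be any one of the three prices. The graphs in the following statements have $N$ vertices, a single sink, and indegree at most two.

**Theorem 1.1.** *For every $\varepsilon>0$, it is PSPACE-hard under polynomial-time reductions to distinguish $\mathsf P(G)\le s$ from $\mathsf P(G)\ge s+N^{1-\varepsilon}$.*

The exponent is optimal, since the black price of such a graph is $O(N/\log N)$ [HPV77] and no price exceeds $N$. Membership in PSPACE is standard, so the first question is answered.

**Corollary 1.2.** *Black-white pebbling is PSPACE-complete on DAGs of indegree two.*

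**Theorem 1.3.** *There is a universal constant $\varepsilon_0>0$ such that distinguishing $\mathsf P(G)\le s$ from $\mathsf P(G)\ge(1+\varepsilon_0)s$ is PSPACE-hard under deterministic reductions that run in time $2^{O(\log^7 n)}$ on inputs of length $n$.*

This answers the second question for quasi-polynomial reductions. We do not obtain a polynomial-time reduction for the constant factor. Theorem 1.3 rules out efficient approximation unless PSPACE has quasi-polynomial algorithms. It also rules out short *certificates* of an approximate upper bound unless $\mathrm{PSPACE}\subseteq\mathrm{NTIME}(2^{\operatorname{polylog} n})$, which NP-hardness could not do.

Our starting point is the degree reduction of Ohsaka [Ohs23], itself a refinement of [PY91]. There, each vertex becomes a cloud, and a label may be a pair of values. Soundness is proved by finding two large conflicting sets and joining them with the expander mixing lemma. We use this idea as follows.

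- We replace the nodes of a weighted graph by clouds joined by expanders. The conflicting sets are now the vertices of one cloud that are *recomputed* during a time interval and the vertices of a preceding cloud that are *never pebbled* in it. No arc can join them, so one of them is tiny. This reduces the indegree to two and prevents any gain from holding only part of a cloud (Section 3).
- A variable is represented by clouds that hold a *set* of truth values. In [Ohs23], holding two values rescues completeness. Here it is a way to cheat, and we attach a price to it (Section 4.1).
- For the constant factor, an encoded play of a quantified formula is assembled recursively, and faulty pieces are retried. The delays this requires are filled with copies of the previous hard instance, so that they do not dilute the gap (Section 4.3).

### 1.2 Additional Related Work

Conditional constant-factor hardness is known for other measures, namely one-shot pebbling [APW12] and cumulative cost [BLZ20]. The hypothesis posed in [Ohs23] was proved in [HO24, KM23]; see [HO26] for recent bounds. Those results concern constraint reconfiguration, and we do not use them.

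Several of our ingredients have precedents. Expensive subgraphs that force an order of pebbling come from [GLT80]. Lower bounds by shrinking time intervals come from [PTC77, GT78]. Our chase game is a weighted form of the Dymond–Tompa game [DT85]. Probabilistically checkable debates appear in [CFLS95, Dru11], recursive merging of proofs in [Val08], retrying after errors in [Sch96], and iterated gap amplification in [Din07].

## 2 Preliminaries

**Notations.** Logarithms are binary, and $|H|$ is the number of vertices of $H$. An *interval* is a set of consecutive times.

### 2.1 Pebble Games

A vertex carries at most one pebble. Call it *ready* if all its predecessors carry pebbles.

- In the black game, a black pebble may be placed on a ready vertex and removed from any vertex.
- The black-white game also allows a white pebble to be placed on any vertex and removed from a ready vertex.
- The reversible game is the black game with removals allowed only at ready vertices.

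A pebbling starts with no pebbles and ends with a single black pebble on the sink. The price is the minimum, over all pebblings, of the largest number of pebbles present at once. We write $\mathsf{BW}(G)\le\mathsf{Peb}(G)\le\mathsf{RPeb}(G)$ for the three prices.

**Theorem 2.1** ([GT78, PTC77]; see [NH08, Theorem 4.11]). *Given $k$, one can construct in time $\operatorname{poly}(k)$ a single-sink DAG $H$ of indegree at most two with $|H|=O(k\log k)$ and $\mathsf{BW}(H)>10k$.*

### 2.2 Expander Graphs

For all sufficiently large $M$, one can construct in polynomial time a $16$-regular graph on $M$ vertices whose nontrivial eigenvalues have absolute value at most $8$ [Alo21, MOP21]. The expander mixing lemma [AC88] states that a $d$-regular graph on $M$ vertices with eigenvalue bound $\lambda$ satisfies
$$e(A,B)\ge d|A||B|/M-\lambda\sqrt{|A||B|}.$$

**Lemma 2.2.** *Let $M$ be sufficiently large, let $1\le g\le M$, and let $A,B$ be sets of size at most $M$. One can construct in polynomial time a set of arcs from $A$ to $B$, of indegree at most $16(M/g)^4$, such that any $g$ vertices of $A$ and any $g$ vertices of $B$ are joined by an arc.*

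*Proof.* Let $r$ be least with $2^r>M/g$. Embed each of $A$ and $B$ in the $r$-th power of the above graph, and take its edges as arcs. The degree is $16^r\le16(M/g)^4$. Two sets of size $g$ span at least $g(16^rg/M-8^r)>0$ edges. ∎

When we add these arcs, we say that $A$ is *wired into* $B$.

### 2.3 Quantified Formulas and PCPs of Proximity

It is PSPACE-complete [SM73] to decide a formula
$$\Psi=\forall a_1\exists e_1\cdots\forall a_n\exists e_n\ \varphi,$$
where $\varphi$ is a 3-CNF formula in which every variable occurs. A *round* assigns one pair $(a_i,e_i)$, and a *transcript* lists the values of consecutive rounds. A transcript of the initial rounds is *winning* if the remaining formula is true, and *losing* otherwise.

**Theorem 2.3** (PCPs of proximity [BGHSV06, DR06]). *For every $\delta>0$, there are $\theta>0$ and a polynomial-time algorithm that maps a circuit $C(z)$ to a 3-CNF formula $\Phi(z,y)$ with the following properties.*

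- *If $C(z)=1$, then some $y$ satisfies $\Phi(z,y)$.*
- *If $(z,y)$ violates less than a $\theta$-fraction of the clauses, then $z$ is within relative distance $\delta$ of an input accepted by $C$.*

## 3 Degree Reduction for Pebble Games

In this section, we reduce two games on a weighted graph to pebbling with indegree two.

**Definition 3.1.** A *skeleton* $\Gamma$ is a DAG whose nodes are *hubs* and *stores*. A node *reads* its predecessors, and its proper ancestors are *below* it. Each node $x$ has an integer weight $\omega(x)\ge0$, which is positive for stores. One hub is the *root*. One hub, the *terminal*, has weight zero and reads nothing; every other hub reads some hub. The *volume* $\nu$ is the number of nodes plus the total weight.

Both games are played by Pebbler and Challenger, and Challenger starts at the root.

**The chase game.** A set $X$ of stores is initially empty. With Challenger at $x$, Pebbler makes one of two moves.

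- *Buy.* She picks a store $y\notin X$ below $x$ and pays $\omega(y)$. Challenger either jumps to $y$, or stays, in which case $y$ joins $X$.
- *Pass.* She pays $\omega(x)$ if $x$ is a hub, and nothing otherwise. Challenger moves to a node outside $X$ that $x$ reads. If there is none, the game ends.

Let $\mathsf{chase}(\Gamma)$ be the least bound on her total payment that Pebbler can guarantee.

**The cut game.** A set $X$ of stores and a set $U$ of nodes are initially empty. With Challenger at a hub $x$, Pebbler adds elements to them, possibly none, so that

- **(C1)** $x$ reads no node of $U$;
- **(C2)** every store that reads a node of $U$ belongs to $X\cup U$.

Challenger then moves to a hub below $x$ that is not in $U$. A play is complete when he reaches the terminal. Its payment is the weight of the visited hubs plus the weight of $X$. Let $\mathsf{cut}(\Gamma)$ be the largest $s$ such that Challenger has a strategy under which every complete play has payment at least $s$. Pebbler may keep both sets empty, so $\mathsf{cut}(\Gamma)\le\nu$.

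**Lemma 3.2** (Degree reduction). *There is a constant $C$ with the following property. Given a skeleton $\Gamma$ of volume $\nu\ge2$, a power of two $w\ge\nu^C$, and one of the three prices $\mathsf P$, one can construct in time $\operatorname{poly}(w)$ a single-sink DAG $G$ of indegree at most two, with at most $w(\nu\log w)^{O(1)}$ vertices, such that*
$$\left(\mathsf{cut}(\Gamma)-\tfrac14\right)w\le\mathsf P(G)\le\left(\mathsf{chase}(\Gamma)+\tfrac14\right)w.$$

The rest of this section proves Lemma 3.2.

### 3.1 Reduction

Choose a power of two $k=\Theta(w/\log w)$ such that the graph $H$ of Theorem 2.1 satisfies $k+|H|\le w/10$. Set
$$S=\nu w,\qquad g=\left\lfloor\frac{k}{50\nu}\right\rfloor,\qquad R=\left\lceil\frac{20S^2}{g|H|}\right\rceil,\qquad M=R|H|.$$
Then $R>2S/g$ and $M/g=(\nu\log w)^{O(1)}$. All wiring uses these values of $M$ and $g$. We first build a DAG $\widehat G$ out of vertex sets called *clouds*.

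**Toll units.** A toll unit is attached to an input cloud $I$ of size $M$ and consists of $R$ disjoint *modules*. A module has a cloud $E$ and a copy of $H$, with $I$ wired into $E$ and $E$ wired into the copy of $H$. We take $|E|=2k$ for the black-white game and $|E|=k$ for the other two. The output cloud of the unit is the union of the $R$ copies of $H$.

**Hubs.** A hub $x$ has *relay* clouds $W_0,\dots,W_\nu$ of size $M$, with $W_{i+1}$ wired into $W_i$. The clouds of the nodes read by $x$ are wired into $W_\nu$. On top of $W_0$ we put $\omega(x)w/k$ toll units in series. The *cloud of $x$* is the last output cloud, or $W_0$ if $\omega(x)=0$.

**Stores.** A store $y$ has a single cloud of size $\omega(y)w$. The clouds of the nodes read by $y$ are wired into it.

The indegree of $\widehat G$ is at most some $\Delta=(\nu\log w)^{O(1)}$. To obtain $G$, replace the incoming arcs of each vertex $v$ of indegree above two by a binary tree. Its root is $v$, its leaves are the predecessors of $v$, and its other vertices are new and *private* to $v$. Finally, add a balanced binary tree whose leaves form the cloud of the root hub; the root of this tree is the sink.

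The size bound is immediate. Deleting the vertices that are not ancestors of the sink changes no price, so we keep them during the analysis.

### 3.2 Completeness

We prove the upper bound. For the black and reversible games we use only reversible moves, so removing a pebble costs the same as placing it.

Suppose that some store clouds are kept pebbled. For a cloud $A$, let $c(A)$ be the number of further pebbles that suffice in $\widehat G$ to put a black pebble on any one vertex of $A$ and leave nothing else behind. A kept cloud has cost zero. In the subroutines below, moves on a vertex that is already being kept are skipped.

For a relay or store cloud $A$, we pebble the predecessors of the target one at a time, pebble the target, and remove the predecessors. Hence
$$c(A)\le\Delta+1+\max\{c(A'):A'\text{ is wired into }A\}.\tag{3.1}$$

A toll unit with input $I$ and output $O$ satisfies
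$$c(O)\le k+\Delta+1+\max\{c(I),\,k+|H|\}.\tag{3.2}$$
To see this, work in the module containing the target. Put black pebbles on $k$ vertices of $E$, one at a time. In the black-white game, put white pebbles on the other $k$. Pebble all of $H$, and unpebble it in reverse topological order, except for the target. Remove the black pebbles from $E$. Then remove each white pebble by temporarily pebbling its predecessors. At most $k$ vertices of $E$ are occupied whenever $I$ is accessed, which gives (3.2).

Now follow an optimal chase strategy recursively, keeping the clouds of $X$ pebbled. A pass is implemented by (3.1) and (3.2). To buy $y$, pebble its cloud one vertex at a time, pebble the current target while keeping that cloud, and then remove the cloud. This costs at most $\omega(y)w+1$ plus the larger of the costs of Challenger's two replies.

Thus a move with payment $p$ adds at most $pw+(\nu\log w)^{O(1)}$ pebbles. A play has $O(\nu)$ moves, and the term $k+|H|$ is incurred only once. The private trees add at most $\Delta$ pebbles, and the tree at the sink adds $O(\log M)$. For large $C$, we get
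$$\mathsf P(G)\le w\cdot\mathsf{chase}(\Gamma)+w/10+(\nu\log w)^{O(1)}\le\left(\mathsf{chase}(\Gamma)+\tfrac14\right)w.$$

### 3.3 Soundness

Fix a pebbling of $G$, treating a reversible pebbling as a black one, and append a move that removes the last pebble. We may assume that it uses at most $S$ pebbles, since $\mathsf{cut}(\Gamma)\le\nu$.

We use the following terms for a vertex $v$ of $\widehat G$.

- It is *touched* at a time when it carries a pebble.
- A *stay* of $v$ is a maximal interval throughout which $v$ or one of its private vertices carries a pebble, provided that $v$ is touched at least once in it.
- It is *held* at every time of its stays.
- It is *rebuilt* in an interval $J$ if $J$ contains an entire stay of $v$.

The number of held vertices never exceeds the number of pebbles. An interval *sweeps* a cloud if it leaves fewer than $g$ vertices of the cloud untouched.

**Observation 3.3.**

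1. *Every predecessor of $v$ in $\widehat G$ is touched during each stay of $v$. In a black pebbling, this happens no later than any given touch of $v$ in that stay.*
2. *Let $A$ be wired into $B$. If at least $g$ vertices of $B$ are rebuilt in $J$, then $J$ sweeps $A$. This holds in particular if $J$ touches at least $2S+g$ vertices of $B$.*

*Proof.* Every pebble is either placed black or removed white, and its vertex is ready at that moment. Apply this from $v$ down its private tree to get (1).

By (1), no arc goes from an untouched vertex of $A$ to a rebuilt vertex of $B$, so Lemma 2.2 gives the first part of (2). A vertex touched in $J$ is rebuilt in $J$ unless it is held at an endpoint of $J$, and at most $2S$ vertices are held there. ∎

In particular, an interval that sweeps a relay also sweeps every cloud wired into it. We next show that a toll unit cannot be avoided.

**Claim 3.4.** *If $J$ sweeps the output of a toll unit, then some subinterval sweeps its input $I$ and has at least $k-2g$ vertices of the unit held at each of its times.*

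*Proof.* Since $R>2S/g$, some module $(E,H)$ has fewer than $g$ vertices that are held at an endpoint of $J$. Call a time of $J$ *light* if at most $k-2g$ vertices of this module are held. Both endpoints are light. Suppose, for a contradiction, that no interval of non-light times sweeps $I$.

Let $K$ be the interval strictly between consecutive light times $a<b$. We first show that $K$ does not sweep $E$.

- In the black-white game, fewer than $g$ vertices of $E$ are rebuilt in $K$. So $K$ touches fewer than $2(k-2g)+g$ of its $2k$ vertices.
- In the black game, a vertex of $E$ that is touched in $K$ and not held at $a$ has all its predecessors touched in $K$. By Lemma 2.2, there are fewer than $g$ such vertices. So $K$ touches fewer than $k-g$ of its $k$ vertices.

Consequently, fewer than $g$ vertices of $H$ are rebuilt in $K$. Every other vertex of $H$ held during $K$ is held at $a$ or $b$. Hence at most $2k$ vertices of $H$ are held at any time of $J$.

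We turn this into a cheap black-white pebbling of $H$. Let $Z$ consist of the vertices of $H$ that are held at an endpoint of $J$ or untouched in $J$; then $|Z|<2g\le k$. For $t\in J$, let $Y_t$ be $Z$ together with the vertices of $H$ held at $t$. Let $C_t$ be $Y_t$ together with its predecessors in $H$. Then $|C_t|\le9k$.

Every maximal run of times with $u\in C_t$ includes a time with $u\in Y_t$. Indeed, suppose that $u\notin Y_t$ is a predecessor of $v\in Y_t$.

- If $v\in Z$, the run is all of $J$, and $u\notin Z$ is touched in $J$.
- Otherwise, the stay of $v$ containing $t$ lies within the run, and $u$ is touched during that stay.

Place a white pebble on $u$ at the start of each run. Replace it by a black pebble at a time with $u\in Y_t$, when $u$ is ready, and remove it at the end of the run. Between consecutive times, perform removals first. The sink of $H$ lies in some $Y_t$, and we keep its black pebble from then on. This uses at most $9k+1$ pebbles, contradicting $\mathsf{BW}(H)>10k$. ∎

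Call a store *frozen* in an interval if all but at most $3g$ vertices of its cloud are held throughout the interval. Let $U(J)$ be the set of nodes whose clouds are not swept by $J$. Passing to a subinterval preserves frozen stores and can only enlarge $U(J)$.

**Claim 3.5.** *If $J$ sweeps a relay $W$, then some subinterval $J'$ sweeps every cloud wired into $W$, and every store that reads a node of $U(J)$ is frozen in $J'$ or belongs to $U(J')$.*

*Proof.* For each vertex of a store cloud, mark the last time of its stay containing the left endpoint of $J$, and the first time of its stay containing the right endpoint, when these stays exist. There are at most $2S$ marks.

Cut $J$ greedily into pieces, ending a piece as soon as it has touched $2S+g$ vertices of $W$. Each piece touches at most $4S$ of them, so there are at least $M/(4S)-1>2S/g$ full pieces. One of these, $J'$, contains fewer than $g$ marks. By Observation 3.3, it sweeps every cloud wired into $W$.

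Let $y$ read a node of $U(J)$. Fewer than $g$ vertices of its cloud are rebuilt in $J$, and fewer than $g$ have a mark in $J'$. Each remaining vertex is held either throughout $J'$ or at no time of $J'$. If $J'$ sweeps the cloud, fewer than $g$ vertices are of the latter kind, so $y$ is frozen. ∎

We now play for Pebbler against an optimal Challenger in the cut game. We maintain a shrinking interval $J$ that sweeps the cloud of the current hub. Initially $J$ is the whole pebbling, which touches every ancestor of the sink.

At a hub $x$, apply Claim 3.4 to its toll units in turn, obtaining an interval $J_0$ that sweeps $W_0$. Apply Claim 3.5 along the relays to obtain $J_0\supseteq J_1\supseteq\dots\supseteq J_{\nu+1}$. The sets $U(J_i)$ form an increasing chain of sets of at most $\nu$ nodes, so $U(J_i)=U(J_{i+1})$ for some $i\le\nu$.

Set $J=J_{i+1}$ and $U=U(J)$, and add to $X$ all stores frozen in $J$. Condition (C2) holds by Claim 3.5. Condition (C1) holds because $J$ sweeps all later relays and the clouds wired into the last one. Challenger moves outside $U$, so $J$ sweeps the cloud of his new hub.

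Take any time in the final interval. Each toll unit of a visited hub has at least $k-2g$ held vertices, and each $y\in X$ has at least $\omega(y)w-3g$. These vertex sets are disjoint. The number of pebbles is therefore at least
$$w\cdot\mathsf{cut}(\Gamma)-\frac{2g}{k}\nu w-3g\nu\ \ge\ \left(\mathsf{cut}(\Gamma)-\tfrac14\right)w.$$
This proves Lemma 3.2. ∎

## 4 Hardness of Approximation

Fix a quantified formula $\Psi$. For an integer $\tau\ge1$ and a real $\rho\ge1$, call $F$ a *$(\tau,\rho)$-skeleton* if

- $\mathsf{chase}(F)\le\tau$ when $\Psi$ is true, and
- $\mathsf{cut}(F)\ge\rho\tau$ when $\Psi$ is false.

A hub of weight one that reads a terminal is a $(1,1)$-skeleton. Section 4.1 introduces gadgets for improving a given $(\tau,\rho)$-skeleton $F$. Sections 4.2 and 4.3 use them to create an additive and a multiplicative gap, respectively.

### 4.1 Blocks and Audits

All new store weights and all payments are stated in units of $\tau$.

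**Delays.** A *control hub* has weight zero and an integer label, its *clock*. We say that $x$ *leads to* $y$ if they are joined by a series of $\operatorname{clock}(y)-\operatorname{clock}(x)\ge0$ fresh copies of $F$. Here $x$ reads the first root, each terminal reads the next root, and the last terminal reads $y$. If the clocks are equal, $x$ reads $y$.

If $\Psi$ is true, Pebbler pays at most $1$ per copy in the chase game. If $\Psi$ is false, Challenger collects at least $\rho$ per copy in the cut game, by applying his strategy for $F$ to the restrictions of $X$ and $U$. The restricted play is legal because only the terminal of a copy reads outside it.

**Blocks.** A *block* $\beta$ is a set of Boolean variables that occur in clauses of positive integer weight. A clause may involve several blocks, and it is *owned* by one of them. Let $d(x)\ge1$ be the total weight of the occurrences of $x$. The block also owns, for each of its variables, a *pair clause* $x\vee\bar x$ of weight $d(x)$, which is not counted in $d(x)$. We create two kinds of stores.

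- Each occurrence of a literal in a clause, including a pair clause, has an *occurrence store* of twice the weight of the clause.
- Each literal of $x$ has a *forfeit store*, which is read by all occurrence stores of that literal. Its weight is their total weight minus $d(x)$.

Suppose we take all occurrence stores for $p\in\{0,1,2\}$ literals of $x$, and the forfeit stores for the other literals. Their total weight is $(4+p)d(x)$. The *cost* of the block is $m_\beta=5\sum_{x\in\beta}d(x)$.

For a parameter $D\ge m_\beta$, the block has three control hubs: a *start hub* at some clock $t$, an *exit* at clock $t+m_\beta$, and a *commit hub* at clock $t+m_\beta+D$. The start hub is joined to the commit hub by only $D$ copies of $F$. The commit hub reads all occurrence stores, and every forfeit store reads the exit.

**Audits.** The occurrence stores of a clause are arranged in a *chain*. Each reads the next, and the last reads a control hub called an *audit exit*. An *audit hub* has clock $D$ larger than that of the audit exit. It reads the first stores of the chains of all clauses owned by some specified blocks.

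**Honest play.** At a start hub, Pebbler chooses an assignment to the block. She buys the occurrence stores of the true literals and the forfeit stores of the false ones, paying $m_\beta$. At other control hubs and at the new stores, she passes.

Once the purchase is complete, the exit of the block cannot be reached through its stores. Nor can the chain of a satisfied clause be traversed. To prove completeness, we will check the following invariant.

> **(I)** When Challenger arrives at a control hub, Pebbler has paid at most its clock.

Delays and the passage from a start hub to its commit hub preserve (I). So we need only check the exits that Challenger can reach through stores.

**Decoding.** In the cut game, suppose that the exit of a block is in $U$ after Pebbler's move at its commit hub. Call a literal *low* if its forfeit store is then in $X$, and *high* otherwise. The high literals give each variable a set of truth values. A variable is *proper* if this set is a singleton. The *decoded assignment* gives each proper variable its value, and each improper variable the value false.

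The *charged* stores are the occurrence stores of the high literals and the forfeit stores of the low ones. Define the *defect* of $\beta$ by
$$\operatorname{def}(\beta)=\sum_{x\in\beta\text{ improper}}d(x)+\bigl(\text{weight of the non-pair clauses owned by }\beta\text{ with no high literal}\bigr).$$

**Lemma 4.1.** *Suppose that Challenger visits the commit hubs of some blocks and then an audit hub for them. Suppose that at each of these hubs the corresponding exit is in $U$ after Pebbler's move. Then, among the charged stores of these blocks and the stores on the audited chains, $X$ contains weight at least $\sum_\beta(m_\beta+\operatorname{def}(\beta))$.*

*Proof.* At a commit hub, (C2) puts every forfeit store in $X\cup U$, so that of a high literal lies in $U$. The occurrence stores of this literal are outside $U$ by (C1), and hence in $X$ by (C2). Thus all charged stores are in $X$. A variable with $p$ high literals contributes $(4+p)d(x)$.

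At the audit hub, every chain starts outside $U$, and the audit exit is in $U$. The last store of the chain that is outside $U$ therefore lies in $X$. If the clause has no high literal, this store is uncharged and adds twice the weight of the clause. In particular, a variable with $p=0$ gains $2d(x)$ from its pair clause. So every improper variable contributes at least $6d(x)$, and the bound follows. ∎

### 4.2 An Additive Gap

**Lemma 4.2.** *One can construct in polynomial time an integer $T$ and a $(T,1+1/T)$-skeleton, both of polynomial magnitude.*

*Proof.* Let $F$ be the $(1,1)$-skeleton above. Give each clause of $\varphi$ weight one, and let it be owned by the last block it involves. Block $i$ consists of $a_i$ and $e_i$ and has cost $m_i$. Put
$$D=1+\sum_im_i,\qquad T=D+\sum_i(m_i+D).$$

The blocks are traversed in order, starting at clock zero. Before block $i$, a control hub leads to two start hubs, one for each value $\alpha$ of $a_i$. They have separate commit hubs but share the stores and the exit. The commit hub for $\alpha$ also reads the forfeit store of the literal of $a_i$ that $\alpha$ falsifies. Both commit hubs lead to the hub before the next block.

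The last commit hubs lead to an audit hub for all blocks, at clock $T$. This hub and all exits lead to the terminal, also at clock $T$. Chains run from later blocks to earlier ones, so the skeleton is acyclic.

We first prove completeness. Pebbler plays honestly and keeps the transcript winning. From the stores of the current block, Challenger can reach its exit only during the purchase, when (I) holds there. The only other hub he can reach through these stores is the audit exit, whose clock $T-D$ is at least that of every commit hub. At the audit hub all clauses are satisfied, so no chain can be traversed. Thus (I) holds, and Pebbler pays at most $T$.

We then prove soundness. If the corresponding exit is outside $U$ at a commit or audit hub, Challenger takes it and proceeds to the terminal. His clock drops by $D$, so the delays alone yield at least $T-\sum_im_i+D=T+1$.

Otherwise, he chooses each $\alpha$ so that the transcript, formed by his choices and the decoded values of the $e_i$, stays losing. By (C1) and (C2), the literal falsified by $\alpha$ is low, so a proper $a_i$ has value $\alpha$. In the end, either some variable is improper or some clause has no high literal. By Lemma 4.1, the stores contribute at least $\sum_im_i+1$, while the delays contribute $T-\sum_im_i$. ∎

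### 4.3 Gap Amplification

Pad $\Psi$ with dummy rounds so that $n=2^L$ is at least the length of the original $\varphi$ and $L\ge1$.

**Lemma 4.3.** *There are a universal constant $\eta>0$, an integer $T$ with $n\le T\le2^{O(L^2)}$, and a number $\gamma=\Omega(L^{-4})$ with the following property. From a $(\tau,\rho)$-skeleton of volume $\nu$ with $\rho\le1+\eta$, one can construct a $(T\tau,\rho+\gamma)$-skeleton of volume $2^{O(L^3)}(\nu+\tau)$, in time polynomial in this bound.*

The idea is to make Pebbler merge encoded transcripts in pairs, and then copy the result into blocks of doubling weight. Challenger sees a faulty block immediately and asks for another attempt, although he collects the penalty only at a later audit. Because the weights double, the penalty is a constant fraction of the cost of the abandoned attempt.

**Parameters.** Fix a code $\operatorname{Enc}$ from strings of length at most $2n$ to $\{0,1\}^\ell$, where $\ell=\operatorname{poly}(n)$. We require relative distance at least $5\delta$ for a universal $\delta>0$, and polynomial-time encoding, codeword recognition, and inversion [Jus72].

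Let $\theta\le\delta/2$ be given by Theorem 2.3 for distance $\delta/3$, and put $\eta=\theta/1200$. Let $b=2^h$ be the least power of two with $b\ge4L$, and put $\lambda_j=b^j$.

**Types of blocks.** For each *level* $0\le j\le L$ and *type* $0\le i\le h$, we define a block of *scale* $\Lambda=2^i\lambda_j$. It has one output port and at most two input ports, where a *port* is a list of $\ell$ variables. Theorem 2.3 supplies auxiliary variables and a formula for the following condition on the ports.

- *Type 0, level 0.* There is no input port. The output encodes a one-round transcript whose universal bit is $\alpha$. There is one version for each $\alpha\in\{0,1\}$.
- *Type 0, level $j\ge1$.* The inputs encode transcripts $\sigma_1,\sigma_2$ of $2^{j-1}$ rounds each, and the output encodes $\sigma_1\sigma_2$. At level $L$, we also require that $\sigma_1\sigma_2$ satisfy $\varphi$.
- *Type $i\ge1$.* The single input and the output are the same codeword.

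We discard auxiliary variables that occur in no clause. Let $\mu=2^{O(L^2)}$ be $2\ell n$ times the product of the numbers of clauses in these $O(L)$ formulas. The formula of a block is owned by that block, and its clauses share total weight $\mu\Lambda$ equally.

A *link* from an output port $(x_q)$ to an input port $(y_q)$ consists of the $2\ell$ clauses $x_q\vee\bar y_q$ and $\bar x_q\vee y_q$. It is owned by the receiving block. If that block has scale $\Lambda$, these clauses share total weight $\mu\Lambda$ equally.

Type $i<h$ will be linked to type $i+1$, of twice its scale. Type $h$ will be linked to type $0$ of the next level, of the same scale. Each output port has one fixed set of occurrence stores for its outgoing link, counted in $d(x)$ even if the link is never made. Alternative receivers share these stores. Summing over the formula and the links gives $\sum_xd(x)\le7\mu\Lambda$, and so
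$$m_\beta\le35\mu\Lambda.\tag{4.1}$$

**Reduction.** Define
$$D_j=72b\mu\lambda_{j+1},\qquad T_{-1}=0,\qquad T_j=bT_{j-1}+(2bh+3)D_j.$$
A *call* of level $j$ starting at clock $t$ has a *success hub* and a *failure hub*, both at clock $t+T_j$. It has one audit exit, at clock $t+T_j-D_j$, and one *output block*, of type $h$. Its blocks and audits use $D=D_j$, and all its exits lead to its failure hub.

The remaining control hubs form a tree, with one branch for each run of the following procedure. Every choice is a branching made by Challenger.

> **Call of level $j$**
>
> 1. Repeat the following *slot* at most $b$ times.
>    - If $j=0$, choose $\alpha$.
>    - If $j\ge1$, pass through a fresh subcall of level $j-1$, and continue separately from its success and failure hubs. End the slot unless there are now two unused successful subcalls.
>    - Make an *attempt*: pass through fresh blocks of types $0,\dots,h-1$. For $j\ge1$, link the output blocks of the two unused subcalls, in order, to the first block; these subcalls are now used. Link each block to the next. After each commit hub, either *accept* or *reject*. A rejection ends the slot. If all $h$ blocks are accepted, leave the loop.
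> 2. Wait until clock $t'=t+T_j-3D_j$. If an attempt was accepted, link its last block to the output block, pass through the output block, and accept or reject it.
> 3. Wait until clock $t+T_j$, and visit an audit hub for the blocks passed on this branch outside subcalls. It leads to the success hub if the output block was accepted, and to the failure hub otherwise.

Waiting is implemented by delays. A slot takes at most $T_{j-1}+2hD_j$ clock units, so Step 1 ends by clock $t'$. The stores and the exit of the output block are shared by all branches, while its start and commit hubs are separate on each branch.

Every chain ends at the audit exit of the call whose block owns the clause. The chain of a link starts in the receiving block, except that a link into the output block starts in the sending block. Thus a store shared by alternative chains is last in all of them. No store lies on two chains audited in the same play.

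The new skeleton $\Gamma$ consists of one call of level $L$, starting at clock zero, whose success and failure hubs read the terminal. Put $T=T_L$. The recurrence gives
$$T=72b(L+1)(2bh+3)\,\mu\lambda_{L+1}.\tag{4.2}$$

To see that $\Gamma$ is acyclic, list each call in this order:

1. its tree;
2. the subtree of the calling procedure that starts at its success hub;
3. its output block;
4. its audit exit;
5. the subtree of the calling procedure that starts at its failure hub.

Within a tree, list each hub before its subtree, and each fresh block just after the subtree of its commit hub. Within a block, list the occurrence stores in chain order, then the forfeit stores, then the exit. Put each delay just after the hub from which it starts, and put the terminal last. Every node then reads only later nodes.

The tree of a call has $2^{O(L^2)}$ control hubs, and calls are nested $L+1$ deep. Every delay length and every store weight, in units of $\tau$, is $2^{O(L^2)}$. This gives the stated volume and running time.

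**Correctness.** We begin with completeness.

**Claim 4.4.** *If $\Psi$ is true, then $\mathsf{chase}(\Gamma)\le T\tau$.*

*Proof.* Pebbler gives every call a winning transcript $\pi$ as its context, starting with the empty one. A successful call of level $j$ will have its output encode a transcript $\sigma$ of $2^j$ rounds such that $\pi\sigma$ is winning.

At level zero, she answers $\alpha$ with a winning existential bit. At higher levels, a subcall receives context $\pi\sigma_1$ if there is an unused success with output $\sigma_1$, and context $\pi$ otherwise. She fills each block with the appropriate codewords and a satisfying auxiliary assignment. At level $L$, the merged transcript is winning and complete, so it satisfies $\varphi$. Thus every audited clause is satisfied, and no chain can be traversed from an audit hub.

It remains to check (I) when Challenger enters the stores of the current block, during the purchase or from its commit hub. Its own exit is reachable only during the purchase, when (I) holds there. The exits of previously purchased blocks are unreachable. The other reachable hubs are as follows.

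- From a fresh block, he can reach the audit exit of the call and the exit of its output block. Both have clock at least $t'$.
- From the output block, he can reach the audit exit of the call, at clock $t'+2D_j$, and that of the calling procedure, whose clock is larger still.

In each case the clock is at least that of the current commit hub. Hence (I) holds throughout. ∎

For soundness, assume that $\Psi$ is false. At each commit hub, and at each audit hub that audits some block, Challenger takes the corresponding exit if it is outside $U$. Otherwise, he accepts a block of scale $\Lambda$ exactly when $\operatorname{def}(\beta)<\theta\mu\Lambda$.

A port *represents* $\sigma$ if, for all but at most $2\delta\ell$ indices $q$, its $q$-th variable is proper with value $\operatorname{Enc}(\sigma)_q$.

**Claim 4.5.** *Suppose that a block is accepted and that the ports linked into it represent given transcripts. Then its condition is satisfied by the encodings of these transcripts together with some output $\operatorname{Enc}(\sigma)$, and its output port represents $\sigma$.*

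*Proof.* A clause of the formula that is violated by the decoded assignment has no high literal or contains an improper variable. The violated weight is thus at most the defect, which is less than a $\theta$-fraction of the formula. By Theorem 2.3, there are codewords satisfying the condition, each within distance $\delta\ell$ of its decoded port.

Consider an input port. An index whose variable is improper, or which has a link clause with no high literal, contributes at least $\mu\Lambda/(2\ell)$ to the defect. There are fewer than $2\theta\ell\le\delta\ell$ such indices. At every other index where the sending variable is proper, the two variables have the same value. So the decoded input is within $3\delta\ell$ of the encoding of the represented transcript. The codeword found above is within $4\delta\ell$ of this encoding, and therefore equals it.

Every output variable has $d(x)\ge\mu\Lambda/\ell$, so fewer than $\theta\ell$ of them are improper. Since $\delta+\theta\le2\delta$, the output port represents $\sigma$. ∎

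Define the *surplus* of a part of the play as the payment credited to it minus $\rho$ times its net clock advance. We credit the payments inside delays and the stores counted by Lemma 4.1. Nothing is credited twice, because a later link audit counts only uncharged stores that lie on no earlier audited chain. We have the following contributions.

- An ordinary delay contributes at least zero.
- Passing from the start hub to the commit hub of $\beta$ contributes at least $-\rho m_\beta$ before its stores are credited.
- Taking an exit in a call of level $j$ contributes $\rho D_j$.

If a call takes none of its own exits, then by Lemma 4.1 and (4.1), each of its blocks contributes in total at least
$$\operatorname{def}(\beta)-(\rho-1)m_\beta\ \ge\ \operatorname{def}(\beta)-35\eta\mu\Lambda.\tag{4.3}$$

Put $\gamma_j=\frac\theta4(1-2/b)^j$. Since $b\ge4L$, we have $\gamma_j\ge\theta/8\ge140\eta$ for all $j\le L$.

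**Claim 4.6.** *Let $\pi$ be a losing transcript with at least $2^j$ rounds remaining. In a call of level $j$, Challenger can force one of two outcomes.*

- *He reaches the failure hub with surplus at least $\gamma_j\mu\lambda_{j+1}$.*
- *He reaches the success hub with surplus at least $-140\eta\mu\lambda_{j+1}$, and the output port represents a transcript $\sigma$ of $2^j$ rounds such that $\pi\sigma$ is losing.*

*The second outcome does not occur at level $L$.*

*Proof.* We use induction on $j$. At level zero, Challenger chooses $\alpha$ so that both extensions of $\pi$ are losing. At higher levels, he applies the induction hypothesis with context $\pi\sigma_1$ if there is an unused success representing $\sigma_1$, and with context $\pi$ otherwise.

By Claim 4.5, every accepted block represents a losing extension of $\pi$. At level $L$ such an extension violates $\varphi$, so no block of type $0$ is accepted there. It remains to bound the surplus. We regard the output block as the last block of the attempt that reaches it.

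*Case 1: he takes an exit of this call.* There are at most $b$ attempts, each of total cost at most $70\mu\lambda_{j+1}$. The subcalls contribute at least $-140\eta b\mu\lambda_j\ge-\mu\lambda_{j+1}$. Without crediting any stores of this call's blocks, the surplus is at least
$$\rho\,(D_j-70b\mu\lambda_{j+1})-\mu\lambda_{j+1}\ \ge\ \mu\lambda_{j+1}.$$

In the remaining cases, (4.3) applies. Consider an attempt rejected at scale $\Lambda$. The scales of its blocks sum to less than $2\Lambda$. Together with the at most two subcalls it used, it therefore contributes at least
$$\theta\mu\Lambda-70\eta\mu\Lambda-280\eta\mu\lambda_j\ \ge\ \tfrac\theta2\mu\Lambda.\tag{4.4}$$

*Case 2: he reaches the output block.* Every earlier successful subcall has been used. Failed subcalls and earlier attempts contribute at least zero. If the output block is rejected, (4.4) gives surplus at least $\frac\theta2\mu\lambda_{j+1}$. If it is accepted, the surplus is at least
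$$-70\eta\mu\lambda_{j+1}-280\eta\mu\lambda_j\ \ge\ -140\eta\mu\lambda_{j+1}.$$

*Case 3: all $b$ slots end without an accepted attempt.* For $j=0$, there are $b$ rejected attempts, and (4.4) gives surplus at least $\frac\theta2\mu\lambda_1$.

For $j\ge1$, a failed subcall contributes at least $\gamma_{j-1}\mu\lambda_j$. By (4.4), a rejected attempt contributes at least this much for each of the two slots whose subcalls it used. At most one successful subcall is unused, and it contributes at least $-\gamma_{j-1}\mu\lambda_j$. The total is at least
$$(b-2)\gamma_{j-1}\mu\lambda_j=\gamma_j\mu\lambda_{j+1}.\qquad∎$$

*Proof of Lemma 4.3.* Completeness is Claim 4.4. For soundness, apply Claim 4.6 at level $L$ with the empty transcript. It gives
$$\mathsf{cut}(\Gamma)\ge\tau\left(\rho T+\tfrac\theta8\mu\lambda_{L+1}\right).$$
By (4.2), we may take
$$\gamma=\frac{\theta}{576\,b(L+1)(2bh+3)}=\Omega(L^{-4}).\qquad∎$$

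### 4.4 Putting It Together

*Proof of Theorem 1.1.* Apply Lemma 3.2 to the skeleton of Lemma 4.2. The price is at most $s=(T+\frac14)w$ if $\Psi$ is true, and at least $s+w/2$ otherwise. Since $N\le w(\nu\log w)^{O(1)}$, choosing $w$ to be a sufficiently large polynomial in $\nu$ ensures that $w/2\ge N^{1-\varepsilon}$. ∎

*Proof of Theorem 1.3.* Start with the $(1,1)$-skeleton and apply Lemma 4.3 until $\rho\ge1+\eta$. This takes $r=\lceil\eta/\gamma\rceil=O(L^4)$ steps. The result is a $(\tau,1+\eta)$-skeleton with $\tau=T^r$ and volume $2^{O(L^7)}$.

Apply Lemma 3.2 with the least admissible $w$. The price is at most $s=(\tau+\frac14)w$ if $\Psi$ is true, and at least $((1+\eta)\tau-\frac14)w$ otherwise. By padding, we may assume that $\tau\ge2/\eta$. The latter bound is then at least $(1+\eta/2)s$, so $\varepsilon_0=\eta/2$ suffices. ∎

## 5 Conclusions

We showed that the black, reversible, and black-white prices of DAGs of indegree two are PSPACE-hard to approximate within an additive $N^{1-\varepsilon}$. We also showed that they are PSPACE-hard to approximate within a constant factor, under quasi-polynomial reductions.

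The main remaining question is whether the second reduction can be made polynomial. Both the tree of attempts and the repeated substitution into delays have superpolynomial size, so each would need a replacement. Another question is whether PSPACE-hardness holds for every constant factor. Our blocks cannot give this, because holding both values of every variable increases their cost by only a fixed factor.
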